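\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title[Morse index for the H\'enon problem]{The Morse index of nodal radial
solutions to the H\'enon problem without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Amadori and Gladiali for the Morse index
of the radial solutions with $m$ nodal zones of
\[
-\Delta u=|x|^{\alpha}|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
where $B$ is the unit ball of $\R^N$, $N\ge3$, $\alpha\ge0$, and $p$ is slightly
below $p_\alpha=\frac{N+2+2\alpha}{N-2}$. If $w$ is the Emden--Fowler transform
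of $u$, one pointwise identity for $(w^2+c)^{(p+1)/4}$ bounds the relevant
eigenvalues from both sides. No limit problem or compactness argument is
involved, and the formula is obtained for $p_\alpha-c_0/m\le p<p_\alpha$, with
$c_0=c_0(N,\alpha)$. Nondegeneracy and the asymptotic profile of the solutions
follow from the same estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the radial solutions of the H\'enon problem \cite{H}
\begin{equation}\label{H}
\begin{cases}
-\Delta u=|x|^{\alpha}|u|^{p-1}u & \text{in }B,\\
u=0 & \text{on }\partial B,
\end{cases}
\end{equation}
in the unit ball $B\subset\R^N$, with $N\ge3$, $\alpha\ge0$ and
\[
1<p<p_\alpha:=\frac{N+2+2\alpha}{N-2}.
\]
For each $m\ge1$ there is, up to the sign, exactly one radial solution $u_p$ with
$m$ nodal zones, and it is classical; see \cite{Ni,NN} and
\cite[Section 4]{AG2}. Its Morse index $m(u_p)$ is the largest dimension of a
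subspace of $H^1_0(B)$ on which
\[
Q(\varphi)=\int_B\big(|\nabla\varphi|^2-p|x|^\alpha|u_p|^{p-1}\varphi^2\big)\,dx
\]
is negative definite.

For $p$ close to $p_\alpha$ the index was computed by Amadori and Gladiali
\cite{AG14} when $m=1$ and $0<\alpha\le1$, and by De Marchis, Ianni and Pacella
\cite{DIP} when $\alpha=0$. The general case is Theorem 1.1 of Amadori and
Gladiali \cite{AG}, and our purpose is to give a simpler proof of it. Let
$[\,\cdot\,]$ denote the integer part, and let
$N_j=\frac{(N+2j-2)(N+j-3)!}{(N-2)!\,j!}$ be the dimension of the space of
spherical harmonics of degree $j$.

\begin{theorem}\label{t:index}
Let $N\ge3$ and $\alpha\ge0$. There is $c_0=c_0(N,\alpha)\in(0,p_\alpha-1)$ such
that, for every $m\ge1$ and $p\in[p_\alpha-c_0/m,\,p_\alpha)$, any radial
solution $u_p$ of \eqref{H} with $m$ nodal zones satisfies
\begin{align}
m(u_p)&=m\sum_{j=0}^{1+[\alpha/2]}N_j
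&&\text{if }\alpha\notin\{0,2,4,\dots\},\label{index1}\\
m(u_p)&=m\sum_{j=0}^{\alpha/2}N_j+(m-1)N_{1+\alpha/2}
&&\text{if }\alpha\in\{0,2,4,\dots\}.\label{index2}
\end{align}
\end{theorem}

This is slightly more than is stated in \cite{AG}, where the dependence of the
range of $p$ on $m$ is not specified.

After separation of variables, the problem is to show that the first $m$
eigenvalues $\lambda_1,\dots,\lambda_m$ of a one-dimensional operator have the
same explicit limit as $p\to p_\alpha$. In \cite{AG} this takes three steps. Each
nodal zone of $u_p$ is shown to converge to a bubble after rescaling. The first
$m-1$ eigenfunctions are then followed on all $m$ scales and in the regions
between them. Finally their limits are used to build a test function for
$\lambda_m$ which is orthogonal to all of them. The proof in \cite{DIP} also rests
on a blow-up analysis in every nodal zone.

Here these steps are replaced by one computation. The function
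$w(t)=e^{\frac{2+\alpha}{p-1}t}u_p(e^t)$ solves an autonomous equation, and we
apply the linearized operator to
\[
g=(w^2+c)^{\frac{p+1}{4}} .
\]
For $c=0$ the function $g$ splits into $m$ test functions with disjoint supports,
which bound $\lambda_m$ from above. For $c$ a suitable multiple of the final
energy of $w$, it is a positive supersolution, which bounds $\lambda_1$ from
below. An elementary energy estimate shows that the two bounds differ by
$O(m(p_\alpha-p))$. Apart from basic facts on ODEs, Sobolev spaces and
self-adjoint operators, everything that is used is proved below.

Several ingredients are known. The change of variables is classical \cite{F}, and
del Pino, Dolbeault and Musso \cite{dPDM} used its phase plane to describe towers
of bubbles. Lemma \ref{l:sep} and Proposition \ref{p:sturm} are, in other
variables, the preliminary results that \cite{AG} takes from \cite{AG1,AG2}. We
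reprove them, using the same two comparison functions as those papers. For the
homoclinic solution of the limit equation, the power $\frac{p+1}2$ is the exact
ground state of the linearization, a fact familiar from the
Caffarelli--Kohn--Nirenberg inequalities \cite{FS}. For positive solutions of
\eqref{H}, Du \cite{Du} recently obtained lower bounds on the index from the test
functions $r^ku_p^{(p+1)/2}$ and the sign of a Pohozaev function. Our case $c=0$
is a variant of that argument, carried out in each nodal zone. What is new, to our
knowledge, is the supersolution with $c>0$, which passes through the zeros of $w$,
and the resulting computation of the exact index without asymptotic analysis.

Although the profile of $u_p$ plays no role in the proof, it can be read off from
the same energy estimate. Let $0<r_1<\dots<r_m=1$ be the zeros of $u_p$, and put
$r_0=0$. For $i=0,\dots,m-1$ let $\mu_i$ be the maximum of $|u_p|$ on
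$[r_i,r_{i+1}]$, attained at $\rho_i$, and set
\[
\widetilde\mu_i=\mu_i^{\frac{p-1}{2+\alpha}},\qquad
\widetilde u_i(x)=\frac1{\mu_i}\Big|u_p\Big(\frac{x}{\widetilde\mu_i}\Big)\Big|
\quad\text{for }r_i\widetilde\mu_i\le|x|\le r_{i+1}\widetilde\mu_i .
\]
The limit profile is
\[
U_\alpha(x)=\Big(1+\frac{|x|^{2+\alpha}}{(N+\alpha)(N-2)}\Big)^{-\frac{N-2}{2+\alpha}},
\]
which solves $-\Delta U=|x|^\alpha U^{p_\alpha}$ in $\R^N$. The next two
statements recover Theorems 1.2 and 1.3 of \cite{AG}.

\begin{theorem}\label{t:profile}
Fix $m$ and let $p\to p_\alpha$. Then $\mu_i\to\infty$ for $i=0,\dots,m-1$, and
$\widetilde u_0\to U_\alpha$ in $C^1_{\rm loc}(\R^N)$. For $i=1,\dots,m-1$ we
have $r_i\to0$, $\rho_i\to0$ and $\widetilde u_i\to U_\alpha$ in
$C^1_{\rm loc}(\R^N\setminus\{0\})$.
\end{theorem}

\begin{theorem}\label{t:nondeg}
Under the assumptions of Theorem \ref{t:index}, $u_p$ is nondegenerate: the
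equation $-\Delta\varphi=p|x|^\alpha|u_p|^{p-1}\varphi$ has only the zero
solution in $H^1_0(B)$.
\end{theorem}

Section \ref{s:energy} contains the change of variables and the energy estimate.
Theorem \ref{t:index} is proved in Section \ref{s:index}, and Theorems
\ref{t:profile} and \ref{t:nondeg} in Section \ref{s:cons}. The Appendix proves
the form of Sturm's oscillation theorem that we use.

\section{The energy of $u_p$ via the Emden--Fowler transformation}\label{s:energy}

We write $u=u_p$ and set
\[
\sigma=\frac{2+\alpha}{p-1},\qquad \tau=N-2-\sigma,\qquad a=\sigma\tau,\qquad
\gamma=\frac{p+1}2,
\]
\begin{equation}\label{eps}
\e=\sigma-\tau=\frac{N-2}{p-1}\,(p_\alpha-p).
\end{equation}
From now on $p_0\le p<p_\alpha$, where $p_0=\frac{N+1+\alpha}{N-2}$. Thus $\e>0$,
while $\sigma$, $a$ and $\gamma-1$ stay between two positive constants. The letter
$C$ denotes positive constants that depend only on $N$ and $\alpha$.

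By uniqueness for the Cauchy problem the zeros $r_1,\dots,r_m$ of $u$ are simple.
Moreover
\begin{equation}\label{u'}
r^{N-1}u'(r)=-\int_0^r s^{N-1+\alpha}|u|^{p-1}u\,ds .
\end{equation}
For $t\le0$ define
\[
w(t)=e^{\sigma t}u(e^t),\qquad \zeta(t)=w'(t)-\sigma w(t)=e^{(\sigma+1)t}u'(e^t).
\]
With $D=d/dt$, problem \eqref{H} becomes
\begin{equation}\label{w}
(D-\sigma)(D+\tau)w=w''-\e w'-aw=-|w|^{p-1}w,\qquad w(0)=0 .
\end{equation}
Since $u'(r)=O(r^{1+\alpha})$ by \eqref{u'}, and $\sigma+2+\alpha=p\sigma$, we have
\begin{equation}\label{decay}
w,\,w'=O(e^{\sigma t}),\qquad \zeta=O(e^{p\sigma t})\qquad\text{as }t\to-\infty .
\end{equation}
The function $w$ has $m$ nodal intervals, the first of them unbounded, and it
tends to zero at both ends of each. Its energy
\begin{equation}\label{energy}
H=(w')^2-aw^2+\frac1\gamma|w|^{p+1}
\end{equation}
satisfies $H'=2\e(w')^2$ and $H(-\infty)=0$. As $w$ is not constant near
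$-\infty$,
\begin{equation}\label{Hpos}
0<H(t)\le H(0)=2\e\int_{-\infty}^0(w')^2\qquad\text{for all }t\le0 .
\end{equation}

\begin{lemma}\label{l:zeros}
The function $w'$ has exactly $m$ zeros, one in each nodal interval of $w$, and
$\zeta$ has exactly $m-1$ zeros. Neither function vanishes at $t=0$.
\end{lemma}

\begin{proof}
At the zeros of $w$, including $t=0$, we have $\zeta=w'\ne0$. At a zero of $w'$
the inequality $H>0$ gives $|w|^{p-1}>\gamma a>a$, so that
$ww''=(a-|w|^{p-1})w^2<0$. Every critical point of $w$ is therefore a strict local
maximum of $|w|$, and each nodal interval contains exactly one.

By \eqref{u'}, $r^{N-1}u'$ vanishes at $0$ and is strictly monotone on each
$[r_i,r_{i+1}]$. So $u'$ has no zero in $(0,r_1)$ and, by Rolle's theorem, exactly
one in each of the other $m-1$ zones.
\end{proof}

\begin{lemma}\label{l:energy}
If $8m\e\le1$, then $H(0)\le Cm\e$ and $|w|\le C$.
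\end{lemma}

\begin{proof}
There is $K=K(N,\alpha)$ such that $(a+1)s^2-|s|^{p+1}/\gamma\le K$ for all
$s\in\R$. Hence $w^2+(w')^2\le H(0)+K$. Lemma \ref{l:zeros} gives
$\int_{-\infty}^0|w'|\le2m\|w\|_\infty$, so by \eqref{Hpos}
\[
H(0)\le4m\e\,\|w\|_\infty\|w'\|_\infty\le4m\e\,\big(H(0)+K\big).
\]
Thus $H(0)\le8Km\e$ and $w^2\le2K$.
\end{proof}

\section{The Morse index}\label{s:index}

Let $V=p|w|^{p-1}$, and let $A=-D^2-V$ act in $L^2(-\infty,0)$ with the Dirichlet
condition at $0$. Since $V$ is continuous and tends to $0$ at $-\infty$, the
essential spectrum of $A$ is $[0,\infty)$. By the min-max principle, the negative
eigenvalues of $A$ are exactly the negative terms of the nondecreasing sequence
\begin{equation}\label{minmax}
\lambda_i=\inf_{\substack{X\subset H^1_0(-\infty,0)\\ \dim X=i}}\ \
\max_{\psi\in X\setminus\{0\}}
\frac{\int\big((\psi')^2-V\psi^2\big)}{\int\psi^2},\qquad i\ge1 .
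\end{equation}
We put $\lambda_0=-\infty$ and
\[
\kappa_j=\frac{N-2}2+j\quad(j=0,1,\dots),\qquad \kappa_*=\frac{N+\alpha}2 .
\]
Note that $\kappa_j-\kappa_*=j-(1+\frac\alpha2)$.

\begin{lemma}\label{l:sep}
We have
\[
m(u_p)=\sum_{j\ge0}N_j\;\#\{i\ge1:\lambda_i<-\kappa_j^2\}.
\]
Moreover $u_p$ is degenerate if and only if $\lambda_i=-\kappa_j^2$ for some
$i\ge1$ and $j\ge0$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(B\setminus\{0\})$ define
$\Phi(t,\omega)=e^{\kappa_0t}\varphi(e^t\omega)$ on
$Z=(-\infty,0)\times\mathbb S^{N-1}$. Then
\[
\int_B|\nabla\varphi|^2=\int_Z\big(\Phi_t^2+|\nabla_\omega\Phi|^2+\kappa_0^2\Phi^2\big),
\qquad
\int_Bp|x|^\alpha|u|^{p-1}\varphi^2=\int_ZV\Phi^2 .
\]
Such functions $\varphi$ are dense in $H^1_0(B)$. So $\varphi\mapsto\Phi$ extends
to an isomorphism of $H^1_0(B)$ onto $H^1_0(Z)$, which turns $Q$ into the form of
$A-\Delta_{\mathbb S^{N-1}}+\kappa_0^2$. Expansion in spherical harmonics splits
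this operator into the orthogonal sum of the operators
$A+j(N-2+j)+\kappa_0^2=A+\kappa_j^2$, each taken $N_j$ times. Both claims follow.
\end{proof}

\subsection{Two explicit solutions of the eigenvalue equation}

The position of $-\kappa_0^2$ and $-\kappa_*^2$ among the eigenvalues does not
depend on $p$.

\begin{proposition}\label{p:sturm}
We have $\lambda_{m-1}<-\kappa_*^2<\lambda_m<-\kappa_0^2<\lambda_{m+1}$.
\end{proposition}

\begin{proof}
Applying $D$, respectively $D-p\sigma$, to \eqref{w} gives
\[
(D-\sigma)(D+\tau)w'+Vw'=0,\qquad (D-p\sigma)(D+\tau)\zeta+V\zeta=0 .
\]
Since $\sigma+\tau=2\kappa_0$ and $p\sigma+\tau=2\kappa_*$, the functions
$y_0=e^{(\tau-\sigma)t/2}w'$ and $y_*=e^{(\tau-p\sigma)t/2}\zeta$ solve
\[
y_0''+Vy_0=\kappa_0^2\,y_0,\qquad y_*''+Vy_*=\kappa_*^2\,y_* .
\]
By \eqref{decay}, $y_0=O(e^{\kappa_0t})$ and $y_*=O(e^{\kappa_*t})$. By Lemma
\ref{l:zeros} they have $m$ and $m-1$ zeros respectively, and do not vanish at
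$0$. The claim is now Sturm's theorem, Lemma \ref{l:sturm}.
\end{proof}

\subsection{A two-sided bound for the first $m$ eigenvalues}

We shall use Jacobi's identity: if $\psi\in C_c^\infty(-\infty,0)$, and $g$ is a
$C^2$ function without zeros on the support of $\psi$, an integration by parts
gives
\begin{equation}\label{jacobi}
\int\Big((\psi')^2+\frac{g''}{g}\psi^2\Big)
=\int\Big(\psi'-\frac{g'}{g}\psi\Big)^2\ge0 .
\end{equation}
The following proposition is the main step.

\begin{proposition}\label{p:main}
If $8m\e\le1$, then
\[
-\gamma^2a-Cm\e\le\lambda_1\le\lambda_m\le-\gamma^2a .
\]
\end{proposition}

\begin{proof}
Given a constant $c\ge0$, put $z=w^2+c$ and, where $z>0$,
\[
g=z^{\gamma/2},\qquad \theta=\frac{w^2}{z}\in[0,1],\qquad q=|w|^{p-1}.
\]
Differentiation gives
\[
\frac{g'}g=\gamma\frac{ww'}z,\qquad
\frac{g''}g=\gamma\big(1+(\gamma-2)\theta\big)\frac{(w')^2}z+\gamma\frac{ww''}z,
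\]
while \eqref{energy} and \eqref{w} give
\[
\frac{(w')^2}z=a+\frac{H-ac}z-\frac{\theta q}\gamma,\qquad
\frac{ww''}z=\e\frac{ww'}z+\theta(a-q).
\]
Substitute these into $g''/g$ and add $V=pq$. The coefficient of $q$ is
\[
p-(\gamma+1)\theta-(\gamma-2)\theta^2=(1-\theta)\big(p+(\gamma-2)\theta\big),
\]
because $p=2\gamma-1$. We obtain
\begin{equation}\label{key}
\begin{split}
\frac{g''-\e g'}g+V=\gamma^2a
&+\gamma\big(1+(\gamma-2)\theta\big)\frac{H-ac}z\\
&+(1-\theta)\Big[\big(p+(\gamma-2)\theta\big)q-\gamma(\gamma-1)a\Big].
\end{split}
\end{equation}
Note that $1+(\gamma-2)\theta>0$, since $\gamma>1$.

\smallskip
\emph{The upper bound.} Take $c=0$. On a nodal interval $I$ of $w$ we have
$g=|w|^\gamma$ and $\theta=1$. Since $H>0$, \eqref{key} gives
$g''-\e g'+Vg>\gamma^2a\,g$. Multiply by $g$ and integrate over $I$. Both $g^2$
and $gg'=\gamma|w|^{p-1}ww'$ tend to zero at the ends of $I$, so
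\[
\int_I\big((g')^2-Vg^2\big)<-\gamma^2a\int_Ig^2 .
\]
The $m$ functions $|w|^\gamma\mathbf 1_I$ belong to $H^1_0(-\infty,0)$ by
\eqref{decay}, and they live on disjoint intervals. Taking their span in
\eqref{minmax} gives $\lambda_m\le-\gamma^2a$.

\smallskip
\emph{The lower bound.} Take $c=H(0)/a$, so that $0<c\le Cm\e$ by Lemma
\ref{l:energy}. Now $g$ is positive and $C^2$ on $(-\infty,0]$, and $H-ac\le0$ by
\eqref{Hpos}. Hence the second term on the right of \eqref{key} is nonpositive.
For the same reason $(w')^2\le az$, so $|g'/g|\le\gamma\sqrt a$.

There is $\delta=\delta(N,\alpha)>0$ such that the square bracket in \eqref{key}
is negative where $|w|\le\delta$. Where $|w|>\delta$ we have
$1-\theta=c/z\le c/\delta^2$, and the bracket is at most $C$ because $|w|\le C$.
So the last term of \eqref{key} is everywhere at most $Cc$, and
\[
\frac{g''}g+V\le\gamma^2a+\e\gamma\sqrt a+Cc\le\gamma^2a+Cm\e
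\qquad\text{on }(-\infty,0].
\]
By \eqref{jacobi},
$\int\big((\psi')^2-V\psi^2\big)\ge-(\gamma^2a+Cm\e)\int\psi^2$ for all
$\psi\in C^\infty_c(-\infty,0)$. This is the bound for $\lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:index}]
We have $\gamma\sigma=\kappa_*+\e/2$ and $\gamma\tau=\kappa_*-p\e/2$, so
$|\gamma^2a-\kappa_*^2|\le C\e$. If $8m\e\le1$, Proposition \ref{p:main} therefore
gives
\begin{equation}\label{rate}
|\lambda_i+\kappa_*^2|\le Cm\e\qquad\text{for }i=1,\dots,m .
\end{equation}
Let $d=d(N,\alpha)>0$ be the minimum of $|\kappa_j^2-\kappa_*^2|$ over the
integers $j\ge0$ with $j\ne1+\frac\alpha2$. By \eqref{eps} we can choose
$c_0=c_0(N,\alpha)\in(0,p_\alpha-p_0]$ so that $0<p_\alpha-p\le c_0/m$ implies
$8m\e\le1$ and makes the right side of \eqref{rate} smaller than $d$. For such
$p$, \eqref{rate} and Proposition \ref{p:sturm} yield
\begin{equation}\label{position}
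\begin{aligned}
\lambda_m<{}&-\kappa_j^2<\lambda_{m+1}&&\text{if }0\le j<1+\tfrac\alpha2,\\
\lambda_{m-1}<{}&-\kappa_j^2<\lambda_m&&\text{if }j=1+\tfrac\alpha2,\\
&-\kappa_j^2<\lambda_1&&\text{if }j>1+\tfrac\alpha2 .
\end{aligned}
\end{equation}
The coefficient of $N_j$ in Lemma \ref{l:sep} is thus $m$, $m-1$ and $0$ in the
three cases. The second case occurs exactly when $\alpha\in\{0,2,4,\dots\}$. This
proves \eqref{index1} and \eqref{index2}.
\end{proof}

\section{Nondegeneracy and asymptotic profile}\label{s:cons}

\begin{proof}[Proof of Theorem \ref{t:nondeg}]
The inequalities in \eqref{position} are strict, so $\lambda_i\ne-\kappa_j^2$ for
all $i$ and $j$, and Lemma \ref{l:sep} applies.
\end{proof}

The asymptotic profile needs only Section \ref{s:energy}.

\begin{proof}[Proof of Theorem \ref{t:profile}]
Fix $i$, and put $b=\rho_i\widetilde\mu_i$ and $R=r_{i+1}\widetilde\mu_i$. We
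first show that $b\to0$. If $i=0$, then $\rho_0=0$ by \eqref{u'}, so $b=0$. If
$i\ge1$, then at $t=\log\rho_i$ we have $w'=\sigma w$ and $|w|=b^\sigma$. At that
point $H=\e\sigma w^2+|w|^{p+1}/\gamma$, so Lemma \ref{l:energy} gives
$b^{\sigma(p+1)}\le Cm\e\to0$.

Let $v(r)$ be equal to $1$ on $[0,b]$, to $\widetilde u_i(r)$ on $[b,R]$, and to
$0$ on $[R,\infty)$. Then $v$ is continuous, $0\le v\le1$, and
\begin{equation}\label{v'}
v'(r)=-r^{1-N}\int_b^rs^{N-1+\alpha}v^p\,ds\qquad\text{for }b<r<R .
\end{equation}
In particular $|v'(r)|\le r^{1+\alpha}$ almost everywhere. By Ascoli's theorem,
every sequence $p\to p_\alpha$ has a subsequence along which
$R\to\bar R\in[0,\infty]$ and $v\to\bar v$ locally uniformly on $[0,\infty)$. Here
$\bar v(0)=1$, and $\bar v(\bar R)=0$ if $\bar R<\infty$; so $\bar R>0$. For
$r<\bar R$,
\[
\bar v(r)=1-\int_0^r\xi^{1-N}\int_0^\xi s^{N-1+\alpha}\,\bar v^{\,p_\alpha}\,ds\,d\xi .
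\]
The function $U_\alpha$ satisfies the same equation, so $\bar v=U_\alpha$ on
$[0,\bar R)$ by Gronwall's lemma. As $U_\alpha>0$, this forces $\bar R=\infty$.

Hence $R\to\infty$ and $v\to U_\alpha$ locally uniformly as $p\to p_\alpha$. By
\eqref{v'} the derivatives converge locally uniformly too, which gives the stated
convergence of $\widetilde u_i$. Finally $\widetilde\mu_i\ge R\to\infty$, so
$\mu_i=\widetilde\mu_i^{\,\sigma}\to\infty$ and
$r_i\le\rho_i=b/\widetilde\mu_i\to0$.
\end{proof}

\section{Appendix}

For completeness we prove the classical oscillation theorem used in Proposition
\ref{p:sturm}.

\begin{lemma}\label{l:sturm}
Let $\kappa>0$, and let $y\in C^2(-\infty,0]\cap L^2(-\infty,0)$ solve
$y''+Vy=\kappa^2y$. If $y(0)\ne0$ and $y$ has exactly $k\ge0$ zeros, then
$\lambda_k<-\kappa^2<\lambda_{k+1}$.
\end{lemma}

\begin{proof}
By the equation, $y\in H^2(-\infty,0)$. Let $t_1<\dots<t_k$ be its zeros, let
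$t_0=-\infty$, and put $E(\psi)=\int\big((\psi')^2+(\kappa^2-V)\psi^2\big)$. The
form $E$ vanishes on the span of the $k$ functions $y\mathbf 1_{(t_{i-1},t_i)}$,
so $\lambda_k\le-\kappa^2$.

By \eqref{jacobi} with $g=y$, we have $E\ge0$ on
$C_c^\infty\big((-\infty,0)\setminus\{t_1,\dots,t_k\}\big)$. The closure of this
space in $H^1_0(-\infty,0)$ is $\{\psi:\psi(t_1)=\dots=\psi(t_k)=0\}$, which has
codimension $k$. So $\lambda_{k+1}\ge-\kappa^2$.

If either inequality were an equality, $A$ would have an eigenfunction with
eigenvalue $-\kappa^2$. Its Wronskian with $y$ would be constant and integrable,
hence zero. Then $y$ would be a multiple of that eigenfunction, contrary to
$y(0)\ne0$.
\end{proof}

\end{document}
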